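# Optimal orbital stability estimates for elliptic solutions of the focusing Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a subharmonic perturbation of size $\delta$ can drive an elliptic solution of the focusing nonlinear Schrödinger equation from its orbit. Inside the stability region found by Deconinck and Upsal, the distance is of exact order $\delta$. On the boundary of that region, where they left orbital stability open, it is of exact order $\delta^{1/2}$, except at one cn solution where it is of order $\delta^{1/3}$. These estimates hold in $H^s$ for every $s>-1/2$, and stability fails for every $s\le-1/2$. The upper bounds follow from a Hölder estimate for finite-gap solutions of any genus.

## 1 Introduction

The focusing cubic nonlinear Schrödinger equation (NLS),
$$i\Psi_t+\tfrac12\Psi_{xx}+|\Psi|^2\Psi=0,\tag{1}$$
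is integrable [18]. Its elliptic solutions (Section 2) are unstable to long waves [17]. Gallay and Hărăguş [4] proved that they are orbitally stable under coperiodic perturbations, given a nondegeneracy condition that is checked numerically. Gustafson, Le Coz and Tsai [6] studied the real-valued solutions, and Deconinck and Segal [2] computed the stability spectrum. Deconinck and Upsal [3] then proved orbital stability under perturbations of $P$ times the period when $M_c<2\pi/P$, where $M_c$ is the function (5) of the solution parameters. Their Lyapunov functional requires two derivatives. Its Hessian degenerates on the *stability curves* $M_c=2\pi/P$, and they posed stability on these curves as an open problem.

Kappeler and Topalov [7] constructed Birkhoff coordinates, and proved stability of isospectral sets, near potentials with simple periodic spectrum. They work in $H^N$, $N=0,1,\dots$, with periodic eigenvalues of multiplicity at most two. On the stability curves the multiplicity is four or six. Koch and Tataru [10] proved that multisolitons on the line are stable in $H^s$ for $s>-1/2$. For related equations, see the subharmonic results of Ling and Sun [13], and the sharp quartic bound of Ling, Liu, Wang and Yang [12] for a degenerate Lyapunov functional of Hirota waves.

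We study $\mathcal A_s(\delta)$, the largest $H^s$ distance from the orbit reached by solutions that start within distance $\delta$ of it. The argument has three steps.

1. In Section 3 we count the double points of the Lax spectrum. They are all real exactly on the closed stability region. Their largest order $m$ is $1$ in the interior and $2$ on the stability curves, apart from one point where it is $3$ (Theorem 1).

2. In Section 4 we prove that $\mathcal A_s(\delta)\le C\delta^{1/m}$ for all $s>-1/2$, for every finite-gap torus whose double points are real and of order at most $m$ (Theorem 2). The degenerate directions are controlled by the unitarity of the monodromy matrix.

3. In Section 5 we construct solutions that attain this bound. The main result, Theorem 4, states that $\mathcal A_s(\delta)$ is of exact order $\delta^{1/m}$ for the elliptic solutions. No numerical check is used.

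We borrow two ideas. Counting double points, and building homoclinic orbits from the nonreal ones, follows Li and McLaughlin [11]. Extracting conserved $H^s$ functionals from the spectral problem on the imaginary axis follows Koch and Tataru [9] and Killip, Vişan and Zhang [8].

## 2 Elliptic solutions of focusing NLS

The elliptic solutions are $\Psi=e^{-i\omega t}\phi(x)$, where
$$\tfrac12\phi''+\omega\phi+|\phi|^2\phi=0.\tag{2}$$
In the notation of [3], $\phi=Re^{i\theta}$ with
$$R^2=b-k^2\operatorname{sn}^2(x,k),\quad \theta'=\frac c{R^2},\quad \omega=\tfrac12(1+k^2-3b),\quad c=\sqrt{b(1-b)(b-k^2)},$$
where $0<k<1$ and $k^2\le b\le1$. The edges $b=k^2$ and $b=1$ give $\phi=k\operatorname{cn}$ and $\phi=\operatorname{dn}$. For $k=0$, see Remark 2.

Let $K$ and $E$ be the complete elliptic integrals and let $T=2K$. Then $\phi(x+T)=e^{i\Theta}\phi(x)$, with $\Theta=\pi$ for cn and $\Theta=0$ for dn. In the other cases, substituting $y=R^2$ gives
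$$\Theta=\theta(T)=\int_{b-k^2}^b\sqrt{\frac{1-b}{1-b+y}}\;\frac{\sqrt{b(b-k^2)}\,dy}{y\sqrt{(b-y)(y-b+k^2)}}.$$
The second factor has integral $\pi$ and concentrates at $y=0$ as $b\downarrow k^2$. Hence $\Theta<\pi$ for $b>k^2$, and $\Theta$ is continuous in $b\in[k^2,1)$.

Given $L>0$ and $\beta\in\mathbb R$, let $H^s$ be the space of distributions with $q(x+L)=e^{i\beta}q(x)$ and finite norm
$$\|q\|_s^2=\sum_{\xi\in(\beta+2\pi\mathbb Z)/L}(1+\xi^2)^s|\hat q(\xi)|^2 .$$
The *$P$-subharmonic perturbations* of $\phi$ correspond to $L=PT$ and $\beta=P\Theta$. A Galilean boost removes $\beta$, so (1) is globally well posed in $H^s$ for $s\ge0$ [1]. We work with smooth solutions. By continuity of the flow, our upper bounds extend to data in $H^{\max(s,0)}$.

The orbit of $\phi$ is $\mathcal O=\{e^{i\alpha}\phi(\cdot+x_0):\alpha,x_0\in\mathbb R\}$. We define
$$\mathcal A_s(\delta)=\sup\{\operatorname{dist}_s(\Psi(t),\mathcal O):\ t\ge0,\ \operatorname{dist}_s(\Psi(0),\mathcal O)\le\delta\}.$$
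Orbital stability in $H^s$ means that $\mathcal A_s(\delta)\to0$ as $\delta\to0$.

The spectral polynomial of $\phi$ is the quartic $\Pi(\zeta)=\zeta^4-\omega\zeta^2-c\zeta+\text{const}$ with the distinct nonreal roots $\zeta_1,\zeta_2,\zeta_1^*,\zeta_2^*$, where
$$\zeta_{1,2}=\tfrac12\Big(\pm\sqrt{1-b}+i\big(\sqrt b\mp\sqrt{b-k^2}\big)\Big).\tag{3}$$
Writing $\langle\cdot\rangle$ for the mean over a period, set
$$\zeta_c^2=\tfrac12\big(\langle R^2\rangle+\omega\big)=\tfrac14\big(B(k)-b\big),\qquad B(k)=\frac{2E}K-1+k^2<1.\tag{4}$$
On the cn edge, $\zeta_c$ vanishes only at the root $k^*\approx0.9089$ of $2E=K$. For $b\le B(k)$, take $\zeta_c\ge0$ and define
$$M_c=2T\zeta_c-\Theta+2T\int_{-\infty}^{-\zeta_c}\Big(1-\frac{\zeta^2-\zeta_c^2}{\sqrt{\Pi(\zeta)}}\Big)d\zeta.\tag{5}$$
This is the quantity $M(-\zeta_c)$ of [3]; see Remark 1.

**Definition.** The triple $(k,b,P)$ is *admissible* if $P=1$, or if $b\le B(k)$ and $M_c\le2\pi/P$.

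## 3 The Lax spectrum

### 3.1 The monodromy matrix and finite-gap tori

The function $q=e^{i\omega t}\Psi$ corresponds to a solution of (1) exactly when $\chi_x=U\chi$ and $\chi_t=V\chi$ are compatible, where
$$U=-i\zeta\sigma_3+Q,\quad Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\quad V=-i\big(\zeta^2-\tfrac12|q|^2-\tfrac12\omega\big)\sigma_3+\zeta Q+\tfrac i2\sigma_3Q_x.$$
Let $\Phi_x=U\Phi$ with $\Phi(0)=I$, and let $G=e^{i\beta\sigma_3/2}$. The monodromy matrix and the discriminant are
$$\mathcal M(x,\zeta)=G^{-1}\Phi(x+L)\Phi(x)^{-1},\qquad \Delta(\zeta)=\tfrac12\operatorname{tr}\mathcal M.$$
We take $x=0$ when $x$ is omitted. One has $\mathcal M_x=[U,\mathcal M]$, and NLS conserves $\Delta$. For real $\zeta$ we have $\mathcal M\in SU(2)$, so in the operator norm
$$|\mathcal M-\Delta I|^2=1-\Delta^2.\tag{6}$$

Fix $d\ge1$ and consider matrix polynomials $W=-i\sigma_3\zeta^d+\sum_{j<d}W_j\zeta^j$ with $W_j\in su(2)$. The equations
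$$W_x=[U,W],\qquad Q=\text{the off-diagonal part of }W_{d-1},\tag{7}$$
form an ODE that preserves $\Pi=\det W$. Each initial value $W$ therefore defines a smooth potential $q[W]$.

Suppose that $\Pi$ has simple roots. Let $\mathcal W$ be a connected component of $\{\det W=\Pi\}$, and suppose that $W(L)=GW(0)G^{-1}$ for one initial value in $\mathcal W$. We call $\mathcal T=q[\mathcal W]$ a *finite-gap torus* of genus $d-1$. For an elliptic solution, $d=2$, $W=V$, and $\Pi$ is the quartic of Section 2. The following classical facts are recalled in Appendix A.

**Lemma 1.** *$\mathcal W$ is a compact manifold. Its tangent vectors at $W$ are the $su(2)$-valued polynomials $Z$ of degree less than $d$ with $\operatorname{tr}(WZ)=0$. All potentials in $\mathcal T$ lie in $H^s$ and have the same discriminant. For an elliptic solution, $\mathcal T=\mathcal O$.*

On $\mathcal T$, the matrix $\mathcal M$ commutes with $W$. The matrix $W$ never vanishes, since the roots of $\Pi$ are simple. Hence
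$$\mathcal M(x,\zeta)=\Delta(\zeta)I+f(\zeta)W(x,\zeta),\qquad \Delta^2+f^2\Pi=1,\tag{8}$$
with $f$ entire. The standard large-$\zeta$ estimate $\mathcal M=e^{-i(L\zeta+\beta/2)\sigma_3}+O(e^{L|\operatorname{Im}\zeta|}/|\zeta|)$ gives
$$\zeta^df(\zeta)=\sin(L\zeta+\beta/2)+O\big(e^{L|\operatorname{Im}\zeta|}/|\zeta|\big).\tag{9}$$
In particular, $f$ is the same at all points of $\mathcal T$. We call the zeros of $f$ the *double points*.

A dot denotes the first variation in a direction $v=\dot q$. Variation of constants gives $\dot\Delta=\frac12\int_0^L\operatorname{tr}(\mathcal M\dot U)\,dx$. On $\mathcal T$ this reads
$$\dot\Delta=f\ell,\qquad \ell=\tfrac12\int_0^L\operatorname{tr}(W\dot Q)\,dx,\tag{10}$$
where $\ell$ is a real polynomial of degree less than $d$. Varying $\zeta$ instead gives
$$\Delta'=-\tfrac i2f\int_0^L\operatorname{tr}(\sigma_3W)\,dx.\tag{11}$$
At a real zero of $f$ of order $\mu$, (8) shows that $\Delta'$ vanishes to order $2\mu-1$. Thus $\mu\le d+1$.

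### 3.2 Double points of the elliptic solutions

**Theorem 1.** *Let $L=PT$ and $\beta=P\Theta$. The double points of $\phi$ are all real if and only if $(k,b,P)$ is admissible. In that case their largest order is*
$$m=\begin{cases}1,& P=1\ \text{ or }\ M_c<2\pi/P,\\ 3,& P=2,\ k=k^*,\ b=(k^*)^2,\\ 2,&\text{at all other points of the curves } M_c=2\pi/P.\end{cases}$$
*If $m>1$, then $-\zeta_c$ is a double point of order $m$.*

*Proof.* For $P=1$ and real $\zeta$, write $\Delta+if\sqrt\Pi=e^{ip(\zeta)}$ with $p$ real analytic. The monodromy matrix for general $P$ is the $P$-th power of that for $P=1$, so in general $f\sqrt\Pi=\sin(Pp)$. By (4) and (11),
$$p'=T(\zeta^2-\zeta_c^2)/\sqrt\Pi .$$

The function $p-T\zeta-\Theta/2$ tends to multiples of $2\pi$ as $\zeta\to\pm\infty$. We normalize the limit at $+\infty$ to be $0$. The limit at $-\infty$ is then $\int_{\mathbb R}(T-p')\,d\zeta$. This is continuous in $(k,b)$, hence constant. To evaluate it, let $b=1$ and $k\to0$. Then $\zeta_1\sim ik^2/4$, $\zeta_2\to i$ and $\zeta_c^2=O(k^2)$. By dominated convergence the constant is
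$$\pi\int_{\mathbb R}\Big(1-\frac{|\zeta|}{\sqrt{1+\zeta^2}}\Big)d\zeta=2\pi.$$
Comparing with (5), we find $M_c=4\pi-2p(-\zeta_c)$.

Let $\Gamma_n$ be the circle $|L\zeta+\beta/2|=(n+\frac12)\pi$, with $n$ large. By (9) and Rouché's theorem, $f$ has $2n-1$ zeros inside $\Gamma_n$. Along the real diameter, $Pp$ runs from $2\pi P-(n+\frac12)\pi+o(1)$ to $(n+\frac12)\pi+o(1)$. There are $2n+1-2P$ multiples of $\pi$ between these values.

If $b>B(k)$, then $p'>0$ and each value is taken once. If $b\le B(k)$, then $p$ takes the values in $\mathcal I=[p(\zeta_c),p(-\zeta_c)]$ three times, counted with multiplicity, and all other values once. Let $n_P$ be the number of multiples of $\pi/P$ in $\mathcal I$, with $n_P=0$ for $b>B(k)$. It follows that
$$\#\{\text{nonreal zeros of }f\}=2(P-1-n_P).\tag{12}$$
Taking $P=1$ forces $n_1=0$. Multiple real zeros can occur only at $\pm\zeta_c$, so this proves the theorem for $P=1$. For $P\ge2$ and $b>B(k)$, (12) gives nonreal zeros.

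Now let $P\ge2$ and $b\le B(k)$. Since $\Pi(-\zeta)-\Pi(\zeta)=2c\zeta$, the sum $p(\zeta)+p(-\zeta)$ is nondecreasing for $\zeta\ge\zeta_c$. Its limit is $2\pi+\Theta$.

For cn solutions the sum is constant and equals $3\pi$. As $n_1=0$, this gives $\mathcal I\subset(\pi,2\pi)$. By continuity in $b$, the inclusion holds for all $k^2\le b\le B(k)$. For $b>k^2$ we have $\Theta<\pi$. Therefore
$$0<p(\zeta_c)-\pi\le2\pi-p(-\zeta_c)=M_c/2,\tag{13}$$
with equality only for cn solutions.

Thus $n_P=P-1$ if and only if $M_c\le2\pi/P$. In that case, an endpoint of $\mathcal I$ is a multiple of $\pi/P$ exactly when $M_c=2\pi/P$. The zero at $-\zeta_c$ then has order $2$ if $\zeta_c>0$, and order $3$ if $\zeta_c=0$.

If $\zeta_c=0$, then $\mathcal I$ is a point, so $P=2$ and $\mathcal I=\{3\pi/2\}$. Equality holds in (13), so $\phi$ is the cn solution with $k=k^*$. Conversely, that solution has $\mathcal I=\{3\pi/2\}$. ∎

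**Remark 1.** In [3], $M(-\zeta_c)$ is the change of the Floquet phase $2p$ along the band of Lax spectrum from $-\zeta_c$ to $\zeta_2$. Along that band $p$ increases to the next multiple of $\pi$, which is $2\pi$. Hence $M(-\zeta_c)=M_c$.

## 4 Orbital stability

In this section $\mathcal T$ is any finite-gap torus and $s>-1/2$. We need three lemmas, which are proved in Appendix B.

**Lemma 2.** *Let $r>-1/2$. For $\varphi\in\mathcal T$, for $\zeta$ in a compact set, and for $v$ small in $H^r$, we have uniformly*
$$\mathcal M(\zeta;\varphi+v)=\mathcal M(\zeta;\varphi)+\dot{\mathcal M}[v]+O(\|v\|_r^2),\qquad\dot{\mathcal M}[v]=O(\|v\|_r).$$

**Lemma 3.** *There are $r\in(-1/2,s)$ and a functional $\Lambda(q)$, depending on $q$ only through its discriminant, such that*
$$C^{-1}\|v\|_s^2-C\|v\|_r^2\le\Lambda(\varphi+v)\le C\|v\|_s^2$$
*for all $\varphi\in\mathcal T$ and all smooth $v$ that are small in $H^s$.*

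**Lemma 4.** *Let $\varphi=q[W]\in\mathcal T$ and $v\in H^s$. If $\dot\Delta[v]\equiv0$ and $\dot{\mathcal M}[v]/f$ is entire, then $v$ is tangent to $\mathcal T$. That is, $v$ is the derivative of $q[\cdot]$ along a tangent vector of $\mathcal W$ at $W$.*

**Theorem 2.** *Let $\mathcal T$ be a finite-gap torus of genus $g$ whose double points are all real. Let $m\le g+2$ be their largest order. For each $s>-1/2$ there are $C,\delta_0>0$ such that every smooth solution of (1) with $\operatorname{dist}_s(\Psi(0),\mathcal T)\le\delta_0$ satisfies*
$$\sup_{t\in\mathbb R}\operatorname{dist}_s(\Psi(t),\mathcal T)\le C\operatorname{dist}_s(\Psi(0),\mathcal T)^{1/m}.$$

*Proof.* We claim that if two smooth potentials $q_0,q_1$ are close enough to $\mathcal T$ and have the same discriminant, then
$$\operatorname{dist}_s(q_1,\mathcal T)\le C\operatorname{dist}_s(q_0,\mathcal T)^{1/m}.$$
The theorem follows from this claim by conservation of $\Delta$ and continuity in $t$.

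If the claim fails, there are pairs $q_{0,n},q_{1,n}$ with equal discriminants whose distances $\delta_n$ and $\varepsilon_n$ from $\mathcal T$ satisfy $\varepsilon_n\to0$ and $\delta_n^{1/m}/\varepsilon_n\to0$. Write $q_{1,n}=\varphi_n+\varepsilon_nv_n$, where $\varphi_n=q[W^n]$ is a nearest point of $\mathcal T$. Then $\|v_n\|_s=1$, and $v_n$ is orthogonal to the tangent vectors at $\varphi_n$ in the real inner product of $H^s$.

Along a subsequence, $W^n\to W$ and $v_n\to v$ weakly in $H^s$ and strongly in $H^r$. The limit $v$ is orthogonal to the tangent vectors at $q[W]$. By Lemma 3,
$$\varepsilon_n^2\big(C^{-1}-C\|v_n\|_r^2\big)\le\Lambda(q_{1,n})=\Lambda(q_{0,n})\le C\delta_n^2,$$
so $v\ne0$.

By Lemma 2, locally uniformly in $\zeta$,
$$\varepsilon_n^{-1}\big(\mathcal M(\zeta;q_{1,n})-\mathcal M(\zeta;\varphi_n)\big)\to\dot{\mathcal M}[v].\tag{14}$$
The discriminant of $q_{1,n}$ is that of $q_{0,n}$, so it differs from that of $\mathcal T$ by $O(\delta_n)$. Hence $\dot\Delta[v]\equiv0$.

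Let $\zeta_0$ be a zero of $f$, of order $\mu\le m$, and let $\mathcal N=\mathcal M-\Delta I$. For real $\zeta$ near $\zeta_0$, (6), (8) and Lemma 2 give
$$|\mathcal N(\zeta;q_{1,n})|=|\mathcal N(\zeta;q_{0,n})|\le C\big(\delta_n+|\zeta-\zeta_0|^\mu\big).$$
The functions $\mathcal N(\cdot\,;q_{1,n})$ are analytic and uniformly bounded on a disc about $\zeta_0$. So their Taylor polynomials of degree $\mu-1$ obey the same bound.

These polynomials are thus $O(\delta_n)$ on the interval $|\zeta-\zeta_0|\le\delta_n^{1/\mu}$. After rescaling the interval, the equivalence of norms on polynomials of fixed degree gives
$$|\partial_\zeta^j\mathcal N(\zeta_0;q_{1,n})|\le C\delta_n^{1-j/\mu}\le C\delta_n^{1/m}=o(\varepsilon_n),\qquad j<\mu.$$
If $\delta_n=0$, these derivatives vanish. They also vanish for $\mathcal N(\cdot\,;\varphi_n)=fW^n$.

By (14), $\dot{\mathcal M}[v]$ vanishes to order at least $\mu$ at $\zeta_0$. This holds at every zero of $f$, so Lemma 4 shows that $v$ is tangent to $\mathcal T$. But $v$ is nonzero and orthogonal to the tangent vectors, which is a contradiction. ∎

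**Remark 2.** The Stokes wave $\sqrt b\,e^{i\kappa x}$ has $d=1$, $\Pi=(\zeta+\kappa/2)^2+b$ and $f=\pm\sin(L\sqrt\Pi)/\sqrt\Pi$. For $L=P\pi$, Theorem 2 applies with $m=1$ if $b<1/P^2$, and with $m=2$ if $b=1/P^2$.

## 5 The onset of instability

We now move the solution parameters a distance $\epsilon$ across a stability curve. The multiple zero of $f$ splits, and the resulting homoclinic orbit has size $\epsilon^{1/m}$.

**Theorem 3.** *Let $\phi$ have admissible parameters $(k_0,b_0,P)$ with $m\ge2$. For small $\epsilon>0$ there is a scaled and boosted elliptic solution $\phi_\epsilon$, with orbit $\mathcal O_\epsilon$ and $\|\phi_\epsilon-\phi\|_s\le C\epsilon$. There is also a smooth solution $\Psi_\epsilon$ of (1) in $H^s$ such that*
$$\lim_{t\to-\infty}\operatorname{dist}_s(\Psi_\epsilon(t),\mathcal O_\epsilon)=0,\qquad\operatorname{dist}_s(\Psi_\epsilon(0),\mathcal O\cup\mathcal O_\epsilon)\ge C^{-1}\epsilon^{1/m}.$$

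*Proof.* **Step 1: a family with fixed boundary conditions.** Put $b=k^2+\tau^2$, where $\tau$ may have either sign. Let $\phi_{k,\tau}$ solve (2) with $\phi(0)=\sqrt b$ and $\phi'(0)=i\tau\sqrt{1-b}$. This family is smooth near the point $(k_0,\tau_0)$ that gives $\phi$, and $\Theta$ has a smooth branch there. Formula (3) holds with $\tau$ in place of $\sqrt{b-k^2}$.

Apply the symmetry
$$\Psi\mapsto\lambda e^{i\nu x-i\nu^2t/2}\,\Psi\big(\lambda(x-\nu t),\lambda^2t\big),\qquad\lambda=\frac{T}{T_0},\quad\nu=\frac{\Theta_0-\Theta}{T_0}.\tag{15}$$
The new profiles $\lambda e^{i\nu x}\phi_{k,\tau}(\lambda x)$ all have the same $T_0$ and $\Theta_0$. Their monodromy matrix at $\zeta=\lambda z-\nu/2$ is that of $\phi_{k,\tau}$ at $z$. Their spectral polynomial has the roots $\tilde\zeta_j=\lambda\zeta_j-\nu/2$, and
$$\lambda=|\tilde\zeta_1-\tilde\zeta_2^*|,\qquad\lambda\tau=\operatorname{Im}(\tilde\zeta_2-\tilde\zeta_1),\qquad\lambda^2(1-k^2)=|\tilde\zeta_1-\tilde\zeta_2|^2.\tag{16}$$

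**Step 2: a nonreal double point.** Differentiate (8) along this family in a direction $(\dot k,\dot\tau)$. With (10), this gives
$$2\Delta\ell+2\Pi\dot f+f\dot\Pi=0.$$
Suppose $\ell=0$. Since $f$ has no nonreal zeros, the cubic $\dot\Pi$ vanishes at the four roots of $\Pi$. So $\dot\Pi=0$, and $(\dot k,\dot\tau)=0$ by (16). The map $(\dot k,\dot\tau)\mapsto\ell$ is therefore a bijection onto the real polynomials of degree at most one.

At $\zeta_0=-\zeta_c$ we have $\dot f=-\Delta\ell/\Pi$, so $\dot f(\zeta_0)$ can be given any real value. Write $f=f_0(\zeta-\zeta_0)^m+\cdots$ and choose the direction so that $\dot f(\zeta_0)=f_0$. Let $\phi_\epsilon$ be the profile at $(k,\tau)=(k_0,\tau_0)+\epsilon(\dot k,\dot\tau)$. Its function $f$ equals
$$f_0\big((\zeta-\zeta_0)^m+\epsilon\big)+O\big(|\zeta-\zeta_0|^{m+1}+\epsilon|\zeta-\zeta_0|+\epsilon^2\big).$$
We apply Rouché's theorem, and use that $\lambda-1$ and $\nu$ are $O(\epsilon)$. It follows that $\phi_{k,\tau}$ has a double point at
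$$z=\zeta_0+\epsilon^{1/m}e^{i\pi/m}(1+o(1)).$$

**Step 3: the growth rate.** The eigenvalues $\pm\Omega$ of $V(0,z)$ satisfy $\Omega^2=-\Pi_{k,\tau}(z)=-\Pi(z)+O(\epsilon)$.

If $m=2$, then (4) gives $\Pi'(\zeta_0)=-2\zeta_c\langle R^2\rangle-c<0$. So $\operatorname{Im}\Omega^2$ is of exact order $\epsilon^{1/2}$.

If $m=3$, then $\zeta_0=c=0$ and $\frac12\Pi''(0)=-\omega=\langle R^2\rangle>0$. So $\operatorname{Im}\Omega^2$ is of exact order $\epsilon^{2/3}$.

In both cases $\operatorname{Re}\Omega\ne0$.

**Step 4: the homoclinic orbit.** Fix a unit vector $\eta\in\mathbb C^2$. Then $\chi=\Phi(x,z)e^{tV(0,z)}\eta$ solves the Lax pair of $\phi_{k,\tau}$. The Darboux transformation [14], with matrix $D=\zeta-z^*-(z-z^*)\chi\chi^\dagger/|\chi|^2$, produces the smooth solution
$$e^{-i\omega t}\hat q,\qquad\hat q=\phi_{k,\tau}+4\operatorname{Im}z\,\frac{\chi_1\chi_2^*}{|\chi|^2}.$$
Its time matrix is $\hat V=D_tD^{-1}+DVD^{-1}$. Since $\mathcal M(z)=\pm I$, the function $\hat q$ satisfies the $P$-subharmonic boundary condition.

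As $\operatorname{Re}\Omega\ne0$, the direction of $e^{tV(0,z)}\eta$ tends to an eigendirection of $V(0,z)$ as $t\to-\infty$. So $\hat q$ converges, with all derivatives, to the transform $\hat\phi$ built from that eigenvector.

For this transform $D_t=0$, so $\det\hat V=\Pi_{k,\tau}$. Move $z$ to the real axis while following the eigenvector. This deforms $\hat V$ into $V$ within the level set of the determinant. By Lemma 1, $\hat\phi$ lies in the orbit of $\phi_{k,\tau}$.

Let $\Psi_\epsilon$ be the image of $e^{-i\omega t}\hat q$ under (15). The first assertion follows.

**Step 5: its size.** The map $Sq=e^{-i\Theta_0}q(\cdot+T_0)$ is an isometry of $H^s$ that fixes every point of $\mathcal O\cup\mathcal O_\epsilon$. We have $\Psi_\epsilon(0)=\phi_\epsilon+4\operatorname{Im}z\;w_\epsilon$. As $\epsilon\to0$, $w_\epsilon$ converges smoothly to $w=\chi_1\chi_2^*/|\chi|^2$, where $\chi=\Phi(x,\zeta_0)\eta$.

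Let $\mathcal M_1\in SU(2)$ be the one-period monodromy matrix at $\zeta_0$. Then
$$w(0)=\eta_1\eta_2^*,\qquad Sw(0)=(\mathcal M_1\eta)_1(\mathcal M_1\eta)_2^*.$$
Since $p(\zeta_0)\in(\pi,2\pi)$, we have $\mathcal M_1\ne\pm I$. So $\mathcal M_1$ acts as a nontrivial rotation on the sphere of points $(2\eta_1\eta_2^*,|\eta_1|^2-|\eta_2|^2)\in\mathbb C\times\mathbb R$. Such a rotation changes the first component of some point. We can therefore fix $\eta$, independently of $\epsilon$, with $Sw\ne w$. Then
$$2\operatorname{dist}_s(\Psi_\epsilon(0),\mathcal O\cup\mathcal O_\epsilon)\ge\|(S-1)\Psi_\epsilon(0)\|_s=4\operatorname{Im}z\,\|(S-1)w_\epsilon\|_s\ge C^{-1}\epsilon^{1/m}.\quad∎$$

We can now state the main result.

**Theorem 4.** *Let $(k,b,P)$ be admissible, and let $m\in\{1,2,3\}$ be given by Theorem 1. If $s>-1/2$, then for all small $\delta>0$,*
$$C^{-1}\delta^{1/m}\le\mathcal A_s(\delta)\le C\delta^{1/m},$$
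*where $C$ depends on $k,b,P,s$. If $s\le-1/2$, then $\mathcal A_s(\delta)=\infty$ for every $\delta>0$.*

*Proof.* The upper bound follows from Theorems 1 and 2. For $m=1$, the lower bound is attained at $t=0$. For $m\ge2$, take $\epsilon$ to be a small multiple of $\delta$ and start $\Psi_\epsilon$ at a large negative time.

For $s\le-1/2$ we use the norm inflation theorem of Oh [15]. It states that, for any smooth periodic $q$ and any $\varepsilon>0$, there is a smooth solution with $\|\Psi(0)-q\|_s<\varepsilon$ and $\|\Psi(t)\|_s>1/\varepsilon$ for some $t\in(0,\varepsilon)$. Scaling and a Galilean boost transfer this to our boundary conditions. Since $\mathcal O$ is bounded, the claim follows. ∎

**Remark 3.** Theorem 3 shows that $\phi_\epsilon$ is orbitally unstable. Theorem 2, applied to $\phi$, shows that this instability saturates. For $s>-1/2$, the modulus $\mathcal A_s(\delta)$ of $\phi_\epsilon$ has a limit as $\delta\to0$, and this limit is of exact order $\epsilon^{1/m}$.

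## Conclusion

The elliptic solutions are orbitally stable on the whole closed stability region of [3], and we have found the optimal exponent and the optimal range of Sobolev spaces. Three questions are not addressed here: (i) whether $1/m$ is optimal in genus $g\ge2$; (ii) how the constants depend on the parameters; and (iii) the behavior of $\mathcal A_s$ for inadmissible parameters other than those of Remark 3.

## Appendix A: Background on finite-gap solutions

These facts are classical [5, 16]. We recall the argument.

*Proof of Lemma 1.* For real $\zeta$ we have $|W|^2=\Pi$, so $\mathcal W$ is compact.

The variation of $-\det W$ is $\operatorname{tr}(WZ)=2W_{11}Z_{11}+W_{12}Z_{21}+W_{21}Z_{12}$. The entries of $W$ have no common zero, so the last two terms can match any polynomial modulo $W_{11}$. As $\deg W_{11}=d$, the whole expression can match any polynomial of degree less than $2d$. Thus $\det$ is a submersion, and $\mathcal W$ is a $d$-dimensional manifold with the stated tangent space.

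Let $(\cdot)_+$ denote the polynomial part. The vector fields $X_j=[(\zeta^{-j}W)_+,W]$, $1\le j\le d$, are tangent to $\mathcal W$ and commute. They induce flows of the NLS hierarchy on $q[W]$, and these preserve $\Delta$ [5]. They are independent, because a traceless polynomial commuting with $W$ is a polynomial multiple of $W$. So they act transitively on $\mathcal W$.

The flow (7) and conjugation by $G$ both belong to this commutative action. Hence $W(L)=GW(0)G^{-1}$ holds on all of $\mathcal W$. For an elliptic solution, $X_1$ and $X_2$ generate translations and phase rotations, so $\mathcal T=\mathcal O$. ∎

## Appendix B: Proofs of the lemmas of Section 4

*Proof of Lemma 2.* We may assume $r\le0$. Writing $\Phi=\Phi_\varphi Y$ gives
$$Y=I+\int_0^x\Phi_\varphi^{-1}\dot Q\,\Phi_\varphi Y\,dy.$$
Since $1+r>1/2$, the space $H^{1+r}(0,L)$ embeds in $C[0,L]$ and multiplies $H^r(0,L)$ into itself. So the integral operator has norm $O(\|v\|_r)$ on $H^{1+r}(0,L)$. The Neumann series gives the result. ∎

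*Proof of Lemma 3.* **Step 1: the Riccati equation.** For $h>0$ let $J_h=(1+h\partial_x)^{-1}$. Suppose that $u$ has the boundary condition of $q^*$ and solves
$$u=J_h(q^*+h^2qu^2).\tag{17}$$
Then $\exp\big(\frac x{2h}-h\int_0^xqu\big)(1,-hu)^T$ solves $\chi_x=U\chi$ at $\zeta=i/(2h)$. Hence
$$\Delta\Big(\frac i{2h}\Big)=\cosh\Big(\frac L{2h}-\frac{i\beta}2-hL\langle qu\rangle\Big).\tag{18}$$
Define
$$a(h)=\operatorname{Re}\langle qu\rangle=\sum_\xi\frac{|\hat q(\xi)|^2}{1+h^2\xi^2}+\operatorname{Re}\rho(h),\qquad\rho(h)=h^2\langle qJ_h(qu^2)\rangle.$$

We claim that there are $r\in(-1/2,s)$ and $\gamma>2s$ with the following property. On any ball of $H^r$, equation (17) is solved by contraction for $h\le h_0$, and uniformly on the ball
$$\rho(h)=\sum_{2\le j\le2s}\rho_jh^j+O(h^\gamma).\tag{19}$$
The product estimates used below hold for all boundary phases. There are three cases.

*Case $s<1/2$.* Choose $r<0$ with $s/2-1/4<r<s$, and put $|u|_\alpha^2=\sum(1+h^2\xi^2)^\alpha|\hat u(\xi)|^2$. For $h\le1$ we have $|q|_r\le h^r\|q\|_r$ and $|J_hu|_{1+r}=|u|_r$. The rescaled Sobolev product estimate is
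$$|uw|_\alpha\le Ch^{-1/2}|u|_\alpha|w|_{1+r},\qquad|\alpha|\le1+r.$$
It gives $|h^2J_h(qu^2)|_{1+r}\le Ch|q|_r|u|_{1+r}^2$. So (17) is a contraction on $|u|_{1+r}\le Ch^r$, with constant $O(h^{1+2r})$. Since $-r\le1+r$, we get $|\rho|\le Ch^{1+4r}$. Take $\gamma=1+4r$.

*Case $1/2\le s<1$.* Take $r=1/4$, so that $H^r\subset L^4$. The operator $J_h$ has norm at most $1$ on each Lebesgue space, and norm $O(h^{-1/2})$ from $L^{4/3}$ to $L^4$. So (17) is a contraction in $L^4$, and $|\rho|\le Ch^2$. Take $\gamma=2$.

*Case $s\ge1$.* Take $r=s-1/4$ and $n=\lfloor2s\rfloor-1$, so that $1\le n<2r$. For functions of $(h,x)$, use the norm
$$\sum_{j\le n}h_0^j\sup_{0<h\le h_0}\|\partial_h^ju\|_{r-j}.$$
Products are bounded in this norm, because $H^{r-i}\cdot H^{r-j}\subset H^{r-i-j}$ for $i+j\le n$. The operator $J_h$ is bounded, because $\partial_h^jJ_h=j!(-\partial_x)^jJ_h^{j+1}$. Multiplication by $h^2$ has norm $O(h_0^2)$. So (17) is a contraction. Since $r-n\ge-r$, the function $\langle qJ_h(qu^2)\rangle$ has $n$ bounded $h$-derivatives. Taylor's formula gives (19) with $\gamma=n+2$.

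These estimates remain valid when $q$ and $q^*$ are treated as independent variables. So the $\rho_j$, and the remainder in (19) divided by $h^\gamma$, are uniformly bounded holomorphic functions on the ball. We fix a ball that contains a neighborhood of $\mathcal T$. For small $h$, the argument of $\cosh$ in (18) has positive real part. Thus $a(h)$ is a smooth function of $\Delta(i/2h)$.

**Step 2: a conserved $H^s$ functional.** For smooth $q$, let $\sum_{0\le j\le2s}a_jh^j$ be the Taylor polynomial of $a(h)$ at $h=0$. This sum is empty if $s<0$. If $s$ is an integer, put $F=(-1)^sa_{2s}$. Otherwise put
$$F=(-1)^{\lfloor s\rfloor+1}\int_0^{h_0}\Big(a(h)-\sum_{0\le j\le2s}a_jh^j\Big)\frac{dh}{h^{2s+1}}.$$
Then $F$ depends only on the discriminant, and
$$F=\sum_\xi\mathsf w(\xi)|\hat q(\xi)|^2+F_1(q).$$
By (19), $F_1$ is the real part of a bounded holomorphic function on the ball of $H^r$. For integer $s$ the weight is $\mathsf w=\xi^{2s}$. Otherwise, for $\xi\neq0$,
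$$\mathsf w(\xi)=|\xi|^{2s}\int_0^{h_0|\xi|}\frac{y^{2\lfloor s\rfloor+1-2s}}{1+y^2}\,dy.$$
In either case $\mathsf w(\xi)/|\xi|^{2s}$ has a finite positive limit as $|\xi|\to\infty$.

**Step 3: removing the first variation.** Choose distinct real $z_1,\dots,z_d$ with $f(z_j)\ne0$. By (10) and Lagrange interpolation, $\dot\Delta(\zeta)$ is a linear combination of the numbers $\dot\Delta(z_j)$. The coefficients depend neither on $v$ nor on the point of $\mathcal T$. The same is then true of $\dot a(h)$.

Now $\dot F$ is obtained from the function $\dot a$ by a fixed linear operation. So there are real constants $\kappa_j$ with $\dot F=\sum_j\kappa_j\dot\Delta(z_j)$ everywhere on $\mathcal T$.

Put $\Lambda=F-\sum_j\kappa_j\Delta(z_j)-\text{const}$, with the constant chosen so that $\Lambda=0$ on $\mathcal T$. Its first variation also vanishes on $\mathcal T$. Cauchy's estimates for $F_1$, together with Lemma 2, give
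$$\Lambda(\varphi+v)=\sum_\xi\mathsf w(\xi)|\hat v(\xi)|^2+O(\|v\|_r^2).$$
This implies the lemma. ∎

*Proof of Lemma 4.* Variation of constants gives
$$\dot{\mathcal M}(x)=G^{-1}\int_x^{x+L}\Phi(x+L)\Phi(y)^{-1}\dot Q(y)\,\Phi(y)\Phi(x)^{-1}\,dy.$$
Since $s>-1/2$, $v$ has a continuous primitive. Also $|\Phi(y)\Phi(x)^{-1}|\le e^{|\operatorname{Im}\zeta||y-x|}$. One integration by parts shows that $\dot{\mathcal M}(x)$ is continuous in $x$ and is $O\big((1+|\zeta|)e^{L|\operatorname{Im}\zeta|}\big)$.

Set $Z=\dot{\mathcal M}(x)/f$. Varying $\mathcal M_x=[U,\mathcal M]$ and using (8), we find, in the sense of distributions,
$$Z_x=[U,Z]+[\dot Q,W].\tag{20}$$
Since $Z$ is entire in $\zeta$ at $x=0$, it is entire for every $x$. By (9), $|f|\ge C^{-1}|\zeta|^{-d}e^{L|\operatorname{Im}\zeta|}$ on the circles $\Gamma_n$ for large $n$. Hence $Z=\sum_{j\le d+1}Z_j(x)\zeta^j$ is a polynomial.

The hypothesis $\dot\Delta=0$ gives $\operatorname{tr}Z=0$, and so $Z\in su(2)$ for real $\zeta$. Varying $\det\mathcal M=1$ gives $\operatorname{tr}(WZ)=0$.

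Suppose $\deg Z\le j$ with $j\ge d$. The coefficient of $\zeta^{j+1}$ in (20) gives $[\sigma_3,Z_j]=0$. The top coefficient of $\operatorname{tr}(WZ)=0$ gives $\operatorname{tr}(\sigma_3Z_j)=0$. So $Z_j=0$. By descending induction, $\deg Z<d$.

The coefficient of $\zeta^d$ in (20) now shows that $\dot Q$ is the off-diagonal part of $Z_{d-1}$. Thus (20) is the linearization of the ODE (7). By Lemma 1, its initial value $Z|_{x=0}$ is tangent to $\mathcal W$. Therefore $v$ is the derivative of $q[\cdot]$ along that vector. ∎
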